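\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Barrier Exponent and Violation of Superuniversality in the Random Field Ising Model: Rigorous Results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider coarsening in the random field Ising model in the limit $T\to0$, at fixed ratio $\eps$ of field strength to temperature. Simulations of this dynamics in $d=2$ by Corberi et al.\ indicated a growth law $L(t)\sim(\ln t)^{1/\varphi}$ with $\varphi\simeq1.5$. We analyze it rigorously, for every $\eps>0$, and find $\varphi=1/2$. A square droplet of side $n$ lives for a time $\exp(n^{1/2+o(1)})$. After a quench from a random state, ordered regions of size $(\ln t)^2/\ln\ln t$ cover a finite fraction of the plane at most times. The inverse wall density $L(t)$ grows more slowly than any power, and is at most $(\ln t)^{2+o(1)}$ along a sequence of times. If spins decorrelate at distances much larger than $L(t)$, as dynamical scaling requires, then $L(t)=(\ln t)^{2+o(1)}$ at all large times. Finally, a corner recedes by at most $(\ln t)^{1+o(1)}$. It therefore stays sharp on the coarsening scale, in violation of superuniversality.
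\end{abstract}

\section{Introduction}

A ferromagnet quenched from high temperature relaxes by growing ordered domains. Without disorder, the walls move by curvature and the domain size increases as $t^{1/2}$ \cite{Bray}. Quenched disorder pins the walls, and further growth requires activation over barriers. Disordered ferromagnets are thus among the simplest systems with glassy relaxation.

Two questions recur in their study \cite{review}: (i) the form of the {\it asymptotic growth law}, and (ii) {\it superuniversality} (SU), the hypothesis that disorder changes the growth law but leaves the rescaled properties of the domains as in the pure system. Both are hard to settle numerically, because the domains remain small on accessible time scales.

Corberi, Lippiello, Mukherjee, Puri and Zannetti \cite{CLMPZ} addressed these questions for the random field Ising model (RFIM), with the dynamics obtained by sending $T\to0$ at fixed $\eps=h_0/T$, where $h_0$ is the field strength. In $d=2$ they observed a crossover, at a length proportional to $\eps^{-2}$, from a power law to $L(t)\sim(\ln t)^{1/\varphi}$ with $\varphi\simeq1.5$. They also found that the autocorrelation function violates SU. Simulations at positive temperature have since been fitted with a disorder-dependent $\varphi$ \cite{MS}. To our knowledge, neither logarithmic growth nor a value of $\varphi$ has been proved for the quench in $d=2$.

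Here we give a rigorous treatment of the dynamics of Ref.~\cite{CLMPZ}. Our findings in $d=2$ are the following. (a) The barrier exponent for droplets is exactly $1/2$ (Theorem~\ref{T1}). (b) The same exponent governs the quench (Theorem~\ref{T2}). We prove bounds in both directions without any hypothesis, and the full law $L(t)=(\ln t)^{2+o(1)}$ under a weak form of the dynamical scaling assumed in Ref.~\cite{CLMPZ}. In particular, $\varphi\simeq1.5$ is not the asymptotic value. (c) SU fails for the shape of a corner (Theorem~\ref{T3}).

Section~\ref{s2} recalls the barrier picture and earlier work. Section~\ref{s3} contains the statements and proofs for $d=2$, and Sec.~\ref{s4} extends one of the bounds to $d\ge3$. Section~\ref{s5} summarizes the results and lists what remains open.

\section{Barriers and Growth Laws in Disordered Systems}
\label{s2}

In the classification of Lai, Mazenko and Valls \cite{LMV}, barriers that grow like $L^\varphi$ lead to
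\be
L(t)\sim(\ln t)^{1/\varphi}.
\label{law}
\ee
For the RFIM at positive temperature, scaling arguments predict $\varphi=1$ \cite{Villain}. In $d=1$ a wall performs Sinai diffusion \cite{Sinai}, and $\varphi=1/2$ \cite{FLM}.

The following heuristic picture explains why the $T\to0$ dynamics in $d=2$ has the one-dimensional exponent. The outermost row of a droplet is erased by a kink that moves along it. For a row of length $n$ the kink meets Sinai barriers of order $\eps\sqrt n$, and an erased row can never come back. This suggests $\varphi\le1/2$. The converse is harder. Near a corner, arbitrarily many kinks push on one another, and together they can overcome barriers that would stop any one of them. One has to show that the whole corner gets pinned, at all slopes at once. This is done in Sec.~\ref{pin}.

Earlier rigorous work on zero-temperature coarsening concerns mostly the pure model. There, every spin flips infinitely often \cite{NNS}, and a droplet of side $n$ lives for a time of order $n^2$ \cite{LST}. Camia, De Santis and Newman \cite{CDN} showed that walls become locally monotone, and used positive correlations to prove that a fixed square is ordered with probability bounded below. Section~\ref{growth} develops a quantitative version of their approach, and also uses the symmetry and ergodicity argument of Ref.~\cite{NNS}.

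\subsection{Superuniversality}

According to SU, disorder can be removed from scaled observables by measuring time through the growing length. There is numerical support for this in the $d=3$ RFIM \cite{Aron}, and for the geometry of domains in the random bond model \cite{Sicilia}. Reference~\cite{CLMPZ} gives numerical evidence against it. We use a geometric test. In the pure model a corner recedes along its diagonal by a distance of order $t^{1/2}$ \cite{KO}, which is also the size of the largest square droplets that vanish by time $t$. If SU held, these two lengths would remain comparable in the presence of disorder.

\section{Rigorous Results for $d=2$}
\label{s3}

\subsection{Model Details}

The field at $z\in\mathbb Z^d$ is $h_0\eta_z$, where the $\eta_z=\pm1$ are independent and symmetric. Time is continuous. The spin $\sigma_z$ flips at rate $1$ if more than $d$ of its neighbors disagree with it, and at rate $0$ if fewer than $d$ do. At a {\it tie} the rate is
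\be
\tfrac12(1-\sigma_z\eta_z\tanh\eps)=\frac{e^{-\eps\sigma_z\eta_z}}{2\cosh\eps}.
\label{rate}
\ee
These are the rates of Ref.~\cite{CLMPZ}. We fix $0<\eps<\infty$ and, until Sec.~\ref{s4}, $d=2$. The probability $\P$ includes the field, the initial state and the dynamics. The constants $c,C>0$ may depend on $\eps$, and $t$ is always large. We write $\eta(A)=\sum_{z\in A}\eta_z$, and likewise for other functions. A square is {\it ordered} if all its spins agree.

In the {\it quench} the initial spins are independent and symmetric. Let $\rho(t)$ be the probability that a given bond is broken, and set $L(t)=1/\rho(t)$. The defect density measured in Ref.~\cite{CLMPZ} lies between $\rho$ and $4\rho$. The function $\rho$ is positive and continuous. It is nonincreasing, since no flip increases the number of broken bonds.

We use three standard facts \cite{Liggett}.
\begin{itemize}
\item {\it Monotonicity.} The construction with rate-one Poisson clocks preserves the order of configurations. Freezing some spins to $-$ lowers the process, and freezing them to $+$ raises it.
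\item {\it Harris inequality.} In the quench, increasing events of $(\eta,\sigma(t))$ are positively correlated. Indeed, this pair is a monotone process with single-site jumps, started from a product measure.
\item {\it Finite speed.} Except with probability $e^{-t}$, the spin $\sigma_z(t)$ is determined by the data within distance $30t$ of $z$.
\end{itemize}
Two lengths will appear, both equal to $(\ln t)^{2+o(1)}$:
\be
r(t)=\Big\lfloor\frac{(\ln t)^2}{400\,\eps^2\ln\ln t}\Big\rfloor,\qquad
\ell(t)=(\ln t)^2e^{C_0(\ln\ln t)^{7/8}}.
\ee
The constant $C_0=C_0(\eps)$ is chosen in Sec.~\ref{drop}.

\subsection{Pinning of a Corner}
\label{pin}

Order the sites coordinatewise. A {\it diagram} of $U\subset\mathbb Z^2$ is a finite subset $\lambda\subset U$ that contains, with each site, all smaller sites of $U$.

Start with $+$ spins on the quadrant $\{(x,y):x,y\ge1\}$ and $-$ spins elsewhere. The spins outside never flip, and the $-$ spins inside always form a diagram. Every flip is a tie. By Eq.~(\ref{rate}), the dynamics is reversible for the weights $e^{-2\eps\eta(\lambda)}$.

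For finite $U$, let $\pi_U$ be the probability measure on diagrams of $U$ with these weights. It satisfies the FKG inequality \cite{FKG}. Hence the probability of an increasing event of $\lambda$ goes up on conditioning on an increasing event. It goes down on conditioning on a decreasing event, and also when $\eta$ is raised.

We need the following form of the Leighton--Shor bound \cite{LS}, which is part of Theorem 1.2 of Ding and Wirth \cite{DW}. For independent standard Gaussians $g_z$ and $N\ge3$,
\be
\E\max_A\frac{g(A)}{|\partial A|}\le C(\ln N)^{3/4}.
\label{DW}
\ee
Here $A$ runs over the connected subsets of $[-N,N]^2$ containing the origin, and $\partial A$ is the edge boundary. What matters below is that the exponent $3/4$ is less than $1$.

\begin{lemma}
\label{L1}
A rectangle with $a\ge3$ sites has at most $e^{C\sqrt a}$ diagrams. If the $\xi_z$ are independent and centered, with $|\xi_z|\le1$, then $\E\max_\lambda|\xi(\lambda)|\le C\sqrt a\,(\ln a)^{3/4}$.
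\end{lemma}

\begin{proof}
Let there be $m$ columns and $n\le m$ rows. The number of diagrams is $\binom{m+n}{n}\le(2em/n)^n\le e^{C\sqrt{mn}}$.

By symmetrization and the contraction principle, we may replace $\xi$ by $g$ at the cost of a constant factor. Enlarge the rectangle to $n$ groups of $v=\lceil m/n\rceil$ columns, and round each row of $\lambda$ down to whole groups. This gives a diagram of an $n\times n$ array of independent Gaussians of variance $v$. It is connected and has at most $4n$ boundary edges, so by Eq.~(\ref{DW}) its expected maximal contribution is at most $Cn\sqrt v(\ln3n)^{3/4}$. In each row, the remainder is one of at most $2m$ Gaussians of variance at most $v$. The remainders therefore contribute at most $Cn\sqrt{v\ln2m}$. Finally, $n\sqrt v\le\sqrt{2a}$.
\end{proof}

Given $t$, choose the integer $k$ and the other parameters by
\be
B=3\ln t,\quad R=\big\lceil e^{(\ln B)^{7/8}}\big\rceil,\quad M=R^{11},\quad b=2^k\in[B\ln B,\,2B\ln B).
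\ee
A {\it window} $W$ is a rectangle of $11M\times11M$ blocks, each with $\alpha$ columns and $\beta$ rows, where $\alpha\beta=b^2$. Take its smallest site as $(1,1)$. Let $D_u$ be the block with index $(u,u)$, and set
\[
p_u=(u\alpha+1,u\beta+1),\qquad W_u=\{z\in W:z\not\ge p_u\}.
\]
We call $W$ {\it good} if $\pi_{W_u}(\lambda\supset D_u)\le e^{-B}$ for some $M\le u<2M$. This is an increasing event of $\eta$. It says that an interface which is forbidden to cross $p_u$ is very unlikely even to reach it.

\begin{lemma}
\label{L2}
A window is good with probability at least $1-C(\ln B)^{-1/8}$.
\end{lemma}

The idea is to plant around $D_u$ a weak bias that repels the interface, and then to show that a bias planted at a random $u$ is undetectable. Comparing the effect of a shifted field with a bound on the free energy goes back to Aizenman and Wehr \cite{AW}. The $1/$distance profile is of Mermin--Wagner type; see Ref.~\cite{DEP} for related arguments on geodesics. The last step is the second-moment method of detection theory \cite{ACHZ}.

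\begin{proof}
{\it Step 1: the planted bias repels the interface.} Let $j$ be the $\ell^\infty$ distance, in blocks, from the block of $z$ to $D_u$. Set $s_u(z)=1/[b(1+j)]$ if $j\le R$, and $s_u(z)=0$ otherwise. For $M\le u\le2M$ the support of $s_u$ lies in $W$. With independent uniform variables $V_z\in[0,1]$, put $\eta^u_z=+1$ if $V_z\le(1+s_u(z))/2$, and $\eta^u_z=-1$ otherwise. Thus $\E\eta_z^u=s_u(z)$.

Let $\langle\cdot\rangle_u$ denote the average under $\pi_{W_u}$ in the field $\eta^u$, and let $F_u$ be the expected logarithm of its partition function. Write $K=(\ln B)^{3/4}$. The empty diagram has weight one, and $-\eta^u(\lambda)\le|(\eta^u-s_u)(\lambda)|$. Lemma~\ref{L1} therefore gives
\be
0\le F_u\le CMbK.
\label{F}
\ee
Every diagram of $W_u$ is a diagram of $W_{u+1}$. By Jensen's inequality,
\be
F_{u+1}-F_u\ge-2\eps\,\E\big\langle(\eta^{u+1}-\eta^u)(\lambda)\big\rangle_u.
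\label{jensen}
\ee
With $\Delta=s_{u+1}-s_u$, the coupling gives
\[
\E[\eta_z^{u+1}-\eta_z^u\mid\eta^u]=\Delta_z+\xi_z,\qquad
\xi_z=-\frac{|\Delta_z|\,(\eta^u_z-s_u(z))}{1-s_u(z)\,{\rm sgn}\,\Delta_z}.
\]
The $\xi_z$ are independent, centered and bounded by $2/b$. By Lemma~\ref{L1}, they contribute at most $CMK$ in absolute value to the right side of Eq.~(\ref{jensen}).

Let $\mathbf e=(\alpha,\beta)$, so that $s_{u+1}(z)=s_u(z-\mathbf e)$. Summation by parts yields
\[
-\Delta(\lambda)=s_u({\rm rim}\,\lambda)\ge0,\qquad{\rm rim}\,\lambda=\{z\in\lambda:z+\mathbf e\notin\lambda\}.
\]
Suppose that $\lambda$ meets $D_u$, and let $0\le j<R$. The block $(u-1,u-1-j)$ lies in $\lambda$, while the block $(u+1+j,u+1)$ lies outside $W_u$. Start from any of the $b^2$ sites of the first block and move in steps of $\mathbf e$. One meets a rim site within $j+1$ blocks of $D_u$. All these rim sites are distinct, so
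\[
s_u({\rm rim}\,\lambda)\ge b\sum_{j=0}^{R-1}\frac1{j+2}\ge\frac b2\ln R.
\]
Now sum Eq.~(\ref{jensen}) over $M\le u<2M$, and use Eq.~(\ref{F}) and $M\le b$. The result is
\be
\frac1M\sum_{u=M}^{2M-1}\E\big\langle\mathbf 1\{\lambda\text{ meets }D_u\}\big\rangle_u\le\frac{CK}{\ln R}\le C(\ln B)^{-1/8}.
\label{repel}
\ee

{\it Step 2: repulsion gives a barrier.} Let $\tilde s_u=s_u+b^{-1}\mathbf 1_{D_u}$, and define $\tilde\eta^u\ge\eta^u$ from the same variables $V_z$. The sum $(\tilde\eta^u-\eta^u)(D_u)$ has mean $b$ and variance at most $2b$. It is therefore at least $b/2$ with probability at least $1-8/b$. In that case, passing from $\eta^u$ to $\tilde\eta^u$ multiplies the weight of each diagram containing $D_u$ by at most $e^{-\eps b}\le e^{-B}$. The weights of the diagrams that avoid $D_u$ do not change. If these had probability at least $1/2$ in the field $\eta^u$, then $W$ is good in the field $\tilde\eta^u$.

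Let $\mathbb Q$ be the law of $\tilde\eta^u$ with $u$ uniform in $\{M,\dots,2M-1\}$. By Eq.~(\ref{repel}) and Markov's inequality, $\mathbb Q(W\text{ good})\ge1-C(\ln B)^{-1/8}$.

{\it Step 3: the bias is undetectable.} We have
\[
\E\Big(\frac{d\mathbb Q}{d\P}\Big)^2=\frac1{M^2}\sum_{u,v}\prod_z\big(1+\tilde s_u(z)\tilde s_v(z)\big).
\]
The product equals $1$ if $|u-v|>2R$. Otherwise it is at most $\exp\sum_z\tilde s_u(z)^2$, and
\[
\sum_z\tilde s_u(z)^2=4+\sum_{j=1}^R\frac{8j}{(1+j)^2}\le4+8\ln(R+1).
\]
The second moment is thus at most $1+CR^9/M=1+CR^{-2}$. Hence $\mathbb Q$ and $\P$ differ by at most $C/R$ in total variation.
\end{proof}

We now use windows to block the corner at all slopes. For $0\le i\le k$, let $\alpha_i=4^i$ and $\beta_i=4^{k-i}$, and take the window
\[
W^i=(M\alpha_i,12M\alpha_i]\times(M\beta_i,12M\beta_i].
\]
These windows lie along a hyperbola. If $W^i$ is good, we place a {\it pin} at a site $p_u$ that witnesses this. In the coordinates of the quadrant, the pin lies in $(2M\alpha_i,3M\alpha_i]\times(2M\beta_i,3M\beta_i]$.

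Near the axes we block one row at a time. For $1\le y\le3M$, take the {\it segment} of row $y$ given by
\[
(6M-y)b^2<x\le(6M-y+1)b^2.
\]
It is {\it good} if it contains an interval $J$ with $2\eps\eta(J)\ge B$ that does not include its last site. We then place a pin just to the right of $J$. The first $3M$ columns are treated in the same way. A segment contains at least $c(\ln B)^2$ disjoint intervals of length $\lceil(B/\eps)^2\rceil$, and by the central limit theorem each qualifies with probability at least $1/4$. So a segment fails with probability at most $e^{-c(\ln B)^2}$.

The corner is {\it good} if all its windows and segments are. Since $k\le C\ln B$, Lemma~\ref{L2} and the Harris inequality give
\be
\P(\text{the corner is good})\ge e^{-C(\ln B)^{7/8}}.
\label{goodcorner}
\ee
For a good corner, let $U$ be the set of sites $z$ of the quadrant such that $z\not\ge p$ for every pin $p$. Then $U\subset[1,6Mb^2]^2$.

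\begin{lemma}
\label{L3}
Fix a field for which the corner is good. The probability that a spin outside $U$ flips by time $t$ is at most $t^{-2}$ times the number of pins.
\end{lemma}

\begin{proof}
For a pin $p$, let $A_p$ be the event that $\lambda$ contains all sites $z\le p$ of the quadrant other than $p$. We first show that $\pi_U(A_p)\le e^{-B}$.

Let $p$ be the pin of the segment in row $y$. No site of $U$ lies above this segment, because of the pin of row $y+1$, or that of $W^k$ if $y=3M$. On $A_p$, row $y$ of $\lambda$ ends with $J$, so $\lambda\setminus J$ is again a diagram. Removing $J$ is injective and multiplies the weight by at least $e^B$. This proves the bound for rows, and columns are symmetric.

Let $p=p_u$ be the pin of $W^i$, and put $V=U\cap\{x>M\alpha_i,\ y>M\beta_i\}$. The pins of $W^{i\pm1}$ force $V\subset W^i$. For $i=k$ or $i=0$, the missing neighbor is replaced by the pin of row $M$ or of column $M$, respectively. Thus $V$ is a diagram of $W_u^i$. By the FKG inequality,
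\[
\pi_U(A_p)\le\pi_U(\lambda\supset D_u\mid\lambda\supset U\setminus V)=\pi_V(\lambda\supset D_u)\le\pi_{W^i_u}(\lambda\supset D_u)\le e^{-B}.
\]

The first spin to flip outside $U$ must be a pin $p$, and its clock must ring while $A_p$ holds. Until then, the process coincides with the chain confined to $U$. That chain starts from the empty diagram, so it is dominated by its stationary version, which has law $\pi_U$. Since $A_p$ is increasing, the expected number of such rings by time $t$ is at most $te^{-B}=t^{-2}$ for each pin.
\end{proof}

\subsection{Droplet Lifetime}
\label{drop}

\begin{theorem}
\label{T1}
Start with $+$ spins on a square of side $n$ and $-$ spins elsewhere. Let $\tau_n$ be the time at which the last $+$ spin disappears. With probability tending to one,
\be
n^{1/2}e^{-C(\ln n)^{7/8}}\le\ln\tau_n\le6\eps\,(n\ln n)^{1/2}.
\ee
\end{theorem}

\begin{proof}[Proof of the lower bound]
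A {\it trap} is a square of side $w=25Mb^2$ whose four corners are good, the construction being reflected into each corner. Being a trap is an increasing event of $\eta$, and by Eq.~(\ref{goodcorner}) it has probability at least $p_0=e^{-C(\ln B)^{7/8}}$.

Suppose that a trap is all $+$ at some time. By monotonicity, we may freeze its exterior to $-$. The four corners then evolve separately until a pin flips, and there are only $B^{o(1)}$ pins. By Lemma~\ref{L3}, whatever the exterior does,
\be
\P(\text{the center stays $+$ for a further time }t\mid\eta,\text{ past})\ge1-1/t.
\label{trap}
\ee
Choose $C_0$ so large that a square of side $\ell(t)$ contains $(\ln B)^2/p_0$ disjoint squares of side $w$. It then contains a trap except with probability $e^{-(\ln B)^2}\le1/\ln t$. The bound follows on taking $\ell(t)=n$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $S$ be the maximum of $|\eta(J)|$ over the intervals $J$ in the rows of the square. By Hoeffding's inequality, $S\le(8n\ln n)^{1/2}$ with probability at least $1-2/n$.

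We erase the rows from the top down. Once a row and all rows above it are $-$, they remain so. To bound the time needed for the next row, set it to $+$, and freeze to $+$ the row below it and the site beyond its right end. The number $j$ of $-$ spins at its left end is then a birth and death chain. Its reversible weights $\omega_j$ satisfy $\omega_i/\omega_j\le e^{2\eps S}$, and its rates are at least $c$. The mean time to reach $j=n$ is at most
\[
C\sum_{i\le j<n}\omega_i/\omega_j\le Cn^2e^{2\eps S}.
\]
By monotonicity, the true row has been erased when this chain reaches $n$. Hence $\E[\tau_n\mid\eta]\le Cn^3e^{2\eps S}$, and Markov's inequality completes the proof.
\end{proof}

Equation~(\ref{trap}) and spin-flip symmetry also have a consequence for the quench. If $Q$ is a square of side at least $\ell(t)$, and $s\le s'\le s+t$, then
\be
\P(Q\text{ is ordered with opposite signs at times }s\text{ and }s')\le C/\ln t.
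\label{persist}
\ee

\subsection{Growth Law}
\label{growth}

We now turn to the quench. Dynamical scaling, with a scaling function that vanishes at infinity, implies the following property.

\medskip\noindent
(S) {\it For every $\gamma>0$ there is an $A$ such that $\E[\sigma_0(t)\sigma_z(t)]\le\gamma$ whenever $t$ is large and $|z|\ge AL(t)$.}
\medskip

It is used only in the last part of the next theorem.

\begin{theorem}
\label{T2}
For the quench with any $\eps>0$, the following hold.
\begin{enumerate}
\item[(a)] There is an absolute constant $c_0>0$ such that, for all $t$ outside a set of density zero, a given square of side $\lfloor r(t)/13\rfloor$ is ordered with probability at least $c_0$.
\item[(b)] $\displaystyle\liminf_{t\to\infty}\frac{\ln L(t)}{\ln\ln t}\le2$.
\item[(c)] $L(t)\le\exp[(\ln t)^{4/5+o(1)}]$ as $t\to\infty$.
\item[(d)] If {\rm(S)} holds, then $c\,r(t)\le L(t)\le(\ln t)^{2+o(1)}$ for all large $t$. In particular, Eq.~(\ref{law}) can hold only with $\varphi=1/2$.
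\end{enumerate}
\end{theorem}

A {\it cap} of length $n$ is a horizontal run of $n$ equal spins whose two end neighbors and $n$ upper neighbors all have the opposite sign. Its images under lattice symmetries are also called caps. Let $q_r(s)$ be the probability that, at time $s$, the origin is an end site of a cap of length at most $r$. We show that short caps are rare, using the entropy production method \cite{GPV}.

\begin{lemma}
\label{L4}
Uniformly in $s_0\ge0$,
\[
\frac1t\int_{s_0}^{s_0+t}q_{r(t)}(s)\,ds\le C(\ln t)^{-10}.
\]
\end{lemma}

\begin{proof}
By finite speed, it suffices to prove this on an $N\times N$ torus, uniformly for large $N$. Fix $\eta$. Let $\mu$ be the law of the spins at time $s$, let $\nu(\sigma)\propto\exp(\eps\sum_z\eta_z\sigma_z)$ be a probability measure, and put $f=\mu/\nu>0$. Write $\sigma^z$ for $\sigma$ flipped at $z$, and $c_z(\sigma)$ for the flip rate. Define
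\begin{align*}
G_z&=\mu(\text{at least three neighbors disagree with }\sigma_z),\\
\Gamma_z&=\sum_{\sigma:\text{ tie at }z}\nu(\sigma)c_z(\sigma)\Big(\sqrt{f(\sigma^z)}-\sqrt{f(\sigma)}\Big)^2.
\end{align*}
Each flip counted by $G_z$ removes at least two of the $2N^2$ bonds from the set of broken ones, on balance. Hence $\int_0^\infty\sum_zG_z\,ds\le N^2$.

The relative entropy $H=\sum_\sigma\mu\ln f$ lies in $[0,CN^2]$, and
\[
\frac{dH}{ds}=\sum_{z,\sigma}\mu(\sigma)c_z(\sigma)\ln\frac{f(\sigma^z)}{f(\sigma)}.
\]
For ties we use $\ln y\le2(\sqrt y-1)$ and detailed balance with respect to $\nu$. For the other flips we use $\ln y\le\ln t+y/t$. This gives
\[
\frac{dH}{ds}\le\sum_z\big(-\Gamma_z+G_z\ln t+e^{2\eps}/t\big).
\]
Integrating, and averaging over $\eta$ to restore translation invariance, we find
\be
\int_{s_0}^{s_0+t}\E(\Gamma_z+G_z)\,ds\le C\ln t.
\label{EP}
\ee

Let $r=r(t)$. Let $z_1=0,z_2,\dots,z_r$ be consecutive sites along an axis, and put $S=\max_{i\le r}|\eta_{z_1}+\dots+\eta_{z_i}|$. Suppose that $\sigma$ has a cap, of a fixed orientation, on an initial part of these sites. Flip its spins in order, and call $\sigma^{(i)}$ the configuration after $i$ flips. Each spin has at least two disagreeing neighbors when its turn comes, and the last has at least three. Let $j$ be the first step that is not a tie.

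We have $\nu(\sigma)\le e^{2\eps S}\nu(\sigma^{(i)})$ for $i<j$. By the Cauchy--Schwarz inequality,
\[
\mu(\sigma)\le re^{2\eps S}\Big[\mu(\sigma^{(j-1)})+\sum_{1\le i<j}\nu(\sigma^{(i-1)})\Big(\sqrt{f(\sigma^{(i)})}-\sqrt{f(\sigma^{(i-1)})}\Big)^2\Big].
\]
For each $i$ the map $\sigma\mapsto\sigma^{(i)}$ is injective. Summing over $\sigma$, we obtain
\[
\mu(\text{cap})\le Cre^{2\eps S}\sum_{i\le r}(G_{z_i}+\Gamma_{z_i}).
\]
By Eq.~(\ref{EP}), the fields with $S\le(\ln t)/(4\eps)$ contribute at most $Cr^2t^{-1/2}\ln t$ to the time average. The remaining fields have probability at most
\[
2r\exp[-(\ln t)^2/(32\eps^2r)]\le C(\ln t)^{-10}.
\]
Summing over the eight orientations proves the lemma.
\end{proof}

Call $s$ {\it regular} if $q_{r(s)}(s)\le(\ln s)^{-8}$. By Lemma~\ref{L4} and Markov's inequality, the times in $[0,t]$ that are not regular have measure at most $Ct(\ln t)^{-2}$.

Next we convert the absence of caps into order. Orient the walls on the dual lattice with the $-$ spins on their right, turning right at any vertex where four broken bonds meet. If a piece of wall with $r$ steps uses two opposite directions, it contains a U-turn, and the spins inside the U-turn form a cap of length at most $r$. In the absence of such caps, the piece is a monotone staircase.

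A square $Q$ that is not ordered contains a broken bond. Following the wall from that bond, we find near $Q$ either a short cap or $r$ distinct broken bonds. For $Q$ of side $n\ge r$, a union bound and Markov's inequality give
\be
\P(Q\text{ is not ordered at time }s)\le Cn^2\big[q_r(s)+\rho(s)/r\big].
\label{order}
\ee

\begin{proof}[Proof of (a)]
Let $t$ be regular, $r=r(t)$, $m=2\lfloor(r-2)/24\rfloor$ and $Q=[0,m]^2$. Except with probability $Cr^2q_r(t)=o(1)$, there is no cap of length at most $r$ within distance $2r$ of $Q$.

If in addition $Q$ is not ordered, a monotone piece of wall with $r$ steps starts in $Q$. By our turning convention, whenever the wall turns left, the other three spins around that vertex are $-$. So the $-$ spins along the wall form a monotone nearest-neighbor path with at least $r-2$ steps. Keep its first $12m$ steps, and let their horizontal and vertical extents be $X$ and $Y$, with $X+Y=12m$.

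In one of the coordinate systems $(x,y)$ and $(x+y,x-y)$, the two extents of this path differ by at least $4m$. Indeed, either $|X-Y|\ge4m$, or the extents in the second system are $12m$ and at most $\max(X,Y)\le8m$. The path therefore joins two opposite sides of a square, while staying inside it, whose vertices have coordinates in $m\mathbb Z$ in that system. The number of possible squares is bounded by an absolute constant $k_0$.

In such a square, a $-$ crossing in one direction excludes a $+$ crossing in the other. The two events have equal probability, by a lattice reflection combined with the reversal of all spins and fields. Each $-$ crossing thus has probability at most $1/2$. By the Harris inequality, none of them occurs with probability at least $4^{-k_0}$. Hence $Q$ is ordered with probability at least $4^{-k_0}-o(1)$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $L(t)\ge(\ln t)^{2+\delta}$ for some $\delta>0$ and all large $t$. Choose regular times $t_j\in[e^{2^j}/2,e^{2^j}]$, and let $Q_j$ be the square of side $\lceil\ell(t_{j+1})\rceil$ centered at the origin.

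By Eq.~(\ref{order}), $Q_j$ fails to be ordered at time $t_j$ with probability at most $2^{o(j)}(2^{-4j}+2^{-\delta j})$. By Eq.~(\ref{persist}), $Q_j$ and $Q_{j+1}$ are ordered with opposite signs, at their respective times, with probability at most $C2^{-j}$. By the Borel--Cantelli lemma, the squares are eventually all ordered with one sign.

The same holds for squares centered at any other site, and the sign is the same because the squares overlap. This sign is a translation-invariant function of the independent fields, initial spins and clocks. By ergodicity it is almost surely constant, which contradicts the symmetry between $+$ and $-$.
\end{proof}

\begin{proof}[Proof of (c)]
Choose a regular $s$ with $|\ln s-(\ln t)^{4/5}|\le1$. A square $Q$ of side $w=(\ln t)^{2+o(1)}$ is covered by $(\ln t)^{4/5+o(1)}$ squares of side $\lfloor r(s)/13\rfloor$. By part (a) and the Harris inequality, the probability that $Q$ is a trap and is all $+$ at time $s$ is at least
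\[
p=\exp[-(\ln t)^{4/5+o(1)}].
\]
Consider the same event, with all signs reversed, for the horizontal translate of $Q$ by $\lceil70s\rceil$. By finite speed, both events occur with probability at least $p^2-Cw^2e^{-s}\ge p^2/2$. By Eq.~(\ref{trap}), the two centers then disagree at time $t$ with probability at least $p^2/4$. In that case one of the bonds between them is broken, so $\lceil70s\rceil\rho(t)\ge p^2/4$.
\end{proof}

\begin{proof}[Proof of (d)]
Take a regular $s\in[t/2,t]$. By part (a), the mean squared magnetization per site in a square of side $m=\lfloor r(s)/13\rfloor$ is at least $c_0$. By (S), it is at most $c_0/2+CL(s)^2/m^2$. Hence $L(t)\ge L(s)\ge c\,r(t)$.

For the upper bound, fix $\delta<1/3$ with $1/\delta$ an integer, and let $\Lambda=(\ln t)^{2+6\delta}$. If $L(t)\le\Lambda$ there is nothing to prove. Otherwise choose $s_0<t$ with $L(s_0)=\Lambda$, and note that $s_0\to\infty$ with $t$. We show that the system is essentially frozen from time $s_0$ until after time $t$.

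Put $a_j=1+j\delta$, and define $j_*$ by $a_{j_*}=2+2\delta$. Let $Q_j$ be the square of side $\lceil(\ln t)^{a_j}\rceil$ centered at the origin. Define $T_j$ by $\ln T_j=(\ln t)^{(a_j-\delta)/2}$, so that the side of $Q_j$ exceeds $\ell(T_j)$. For $0\le j\le j_*$, Lemma~\ref{L4} provides a time
\[
s_{j+1}\in[s_j+T_j/2,\ s_j+T_j]\quad\text{with}\quad q_{r(T_j)}(s_{j+1})\le(\ln T_j)^{-8}.
\]
The square $Q_0$ fails to be ordered at time $s_0$ with probability at most $C(\ln t)^2/\Lambda\to0$. Since $\rho(s_{j+1})\le1/\Lambda$, Eq.~(\ref{order}) shows that $Q_{j+1}$ fails to be ordered at time $s_{j+1}$ with probability at most
\[
C(\ln t)^{6\delta-2a_j}+(\ln t)^{a_j-2-3\delta+o(1)}\to0.
\]
By Eq.~(\ref{persist}), all these squares have the same sign with probability tending to one. Thus, with $s_*=s_{j_*+1}\ge T_{j_*}/2\ge t$,
\[
\P\big(\sigma_0(s_0)\ne\sigma_0(s_*)\big)\to0.
\]
By (S), two spins at distance $\lceil A\Lambda\rceil$ along an axis disagree at time $s_0$ with probability at least $1/3$. They therefore disagree at time $s_*$ with probability at least $1/4$. It follows that $\rho(t)\ge\rho(s_*)\ge1/(4\lceil A\Lambda\rceil)$. Since $\delta$ is arbitrarily small, the proof is complete.
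\end{proof}

\subsection{Corner Shape and SU Violation}

\begin{theorem}
\label{T3}
Start with $+$ spins on the quadrant $x,y\ge1$ and $-$ spins elsewhere. With probability tending to one, no spin with
\[
\min(x,y)>(\ln t)\,e^{C(\ln\ln t)^{7/8}}
\]
flips before time $t$.
\end{theorem}

\begin{proof}
Let $\theta=12Mb$ and $N=\lceil(\ln B)^2/p_0\rceil$. All windows and segments of Sec.~\ref{pin} lie in the layer $1\le\min(x,y)\le\theta$. Their translates by $(j\theta,j\theta)$, for $0\le j<N$, therefore use independent fields. With probability tending to one, the translated corner is good for some $j$.

It remains to block the first $j\theta$ rows and columns. Put $X=N\theta+6Mb^2$. In each row $y\le N\theta$, take the segment
\[
X+(N\theta-y)b^2<x\le X+(N\theta-y+1)b^2,
\]
and do the same for the columns. All of these are good except with probability $2N\theta e^{-c(\ln B)^2}=o(1)$. Add the pins of the first $j\theta$ rows and columns to those of the translated corner.

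The proof of Lemma~\ref{L3} applies unchanged to this set of $B^{1+o(1)}$ pins. The pin of the translated window $W^{\lfloor k/2\rfloor}$ has both coordinates at most $N\theta$. So, with probability tending to one, no spin with $\min(x,y)>N\theta$ flips by time $t$. Finally, $N\theta\le(\ln t)e^{C(\ln\ln t)^{7/8}}$.
\end{proof}

By Theorem~\ref{T1}, the largest square droplets that vanish by time $t$ have side $(\ln t)^{2+o(1)}$. The depth to which a corner recedes, divided by this length, is at most $(\ln t)^{-1+o(1)}$. In the pure model the same ratio is of order one. No reparametrization of time can remove this difference, so SU fails for every $\eps>0$.

\section{Rigorous Results for $d=3$}
\label{s4}

The upper bound on the lifetime holds in every dimension $d\ge2$.

\begin{theorem}
\label{T4}
With probability tending to one, the lifetime of a cubic droplet of side $n$ satisfies $\ln\tau_n\le3\eps\,[(d+2)\,n\ln n]^{1/2}$.
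\end{theorem}

\begin{proof}
Erase the $n^{d-1}$ rows parallel to the first axis in lexicographic order. An erased site has at least $d+1$ neighbors equal to $-$, so it never flips again. When the turn of a row comes, $d-1$ of its neighboring rows are $-$. Freezing the other $d-1$ to $+$ gives the birth and death chain of Sec.~\ref{drop}. Hence $\E[\tau_n\mid\eta]\le Cn^{d+1}e^{2\eps S}$, with $S$ defined as there. By Hoeffding's inequality, $S\le[2(d+2)n\ln n]^{1/2}$ with probability at least $1-2/n$. The claim follows from Markov's inequality.
\end{proof}

The droplet barrier exponent in $d=3$ is therefore at most $1/2$. We have no matching lower bound, since Lemmas~\ref{L1} and~\ref{L2} are specific to two dimensions.

\section{Summary and Discussion}
\label{s5}

For the $T\to0$ dynamics of the planar RFIM, we have shown the following.\\
(i) Droplets have barrier exponent $1/2$ for every $\eps>0$.\\
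(ii) In the quench, ordered regions reach the size $(\ln t)^{2-o(1)}$, while $L(t)$ cannot follow any power of $t$, or any power of $\ln t$ larger than two. Under (S), $L(t)=(\ln t)^{2+o(1)}$.\\
(iii) Corners stay sharp on the coarsening scale, which violates SU.

These statements are asymptotic, and the corrections in them decay very slowly. They do not dispute the data of Ref.~\cite{CLMPZ}, but they show that the fit $\varphi\simeq1.5$ cannot describe the final scaling regime. The factor $\eps^{-2}$ in $r(t)$ is consistent with the crossover length measured there.

Several questions remain. We have not proved (S). Without it, our lower bound concerns ordered regions rather than the wall density, and our sharp upper bound holds only along a sequence of times. Our violation of SU is geometric, and we have not proved the violation observed in the autocorrelation function. Finally, at fixed $T>0$ an erased row can be nucleated again, so our results do not contradict the prediction $\varphi=1$ of Ref.~\cite{Villain}. If that prediction is correct, the limits $T\to0$ and $t\to\infty$ do not commute. This would bear on the role of the final temperature, a question raised in Ref.~\cite{CLMPZ}.

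\end{document}
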